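# The automorphism group of a surface of general type with $p_g=0$ and $K^2=7$ is abelian

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $S$ be a smooth minimal complex surface of general type with $p_g=0$ and $K^2=7$, where $K=K_S$. Put $G=\operatorname{Aut}(S)$. The following results are known.

**(K1)** (Chen [C2, 1.2–1.4].) Every involution is central in $G$. A subgroup $\mathbb Z_2^2$, if there is one, contains all the involutions. For an Inoue surface, $G$ is $\mathbb Z_2^2$ or $\mathbb Z_2\times\mathbb Z_4$, and both occur.

**(K2)** (Chen [C1]; see [C2, Theorem 1.1].) Suppose $G\supset V\cong\mathbb Z_2^2$, and let $R_1,R_2,R_3$ be the fixed divisors of its involutions. Then $K$ is ample, $R_i^2=-1$, and after reordering one of the following holds.

* (a) $S$ is an Inoue surface.
* (b) $(KR_i)=(5,5,3)$, $(R_1R_2,R_1R_3,R_2R_3)=(7,5,1)$, and $S/V$ is a six-nodal del Pezzo surface of degree one.
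* (c) $(KR_i)=(5,3,1)$ and $(R_1R_2,R_1R_3,R_2R_3)=(1,3,1)$.

Since then, Rito [R] and Chen–Shin [CS1] have constructed surfaces in case (c), and Chen–Shin [CS2] have proved that involutions act trivially on $H^*(S,\mathbb Q)$. These results concern involutions. For the whole group there is Xiao's general bound $42^2K^2=12348$ [X], and for abelian subgroups the bound $48K^2+24=360$ [LW, §5].

We show that every automorphism is central, and we determine all the non-cyclic automorphism groups.

**Theorem.** *The group $\operatorname{Aut}(S)$ is abelian. More precisely, one of the following holds.*

1. *$\operatorname{Aut}(S)$ is cyclic of order $n$, with $\varphi(n)\le44$, where $\varphi$ is Euler's function.*
2. *$\operatorname{Aut}(S)\cong\mathbb Z_2^2$.*
3. *$\operatorname{Aut}(S)\cong\mathbb Z_2\times\mathbb Z_4$, and $S$ is an Inoue surface.*

*In particular $|\operatorname{Aut}(S)|\le150$. Every surface in case (b) or (c) has $\operatorname{Aut}(S)\cong\mathbb Z_2^2$.*

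The list of non-cyclic groups is sharp by (K1). We do not determine which cyclic groups occur, and we do not claim that the bound in (1) is sharp.

The use of the rank three Picard lattice follows [C1, C2]. The covering argument in §3 adapts to odd primes the method of codes of nodes, due to Beauville and used in [DMP].

## 2. Preliminaries

We have $q(S)=0$, $b_2(S)=3$, $e(S)=5$ and $h^0(2K)=8$. Besides (K1) and (K2), we use the following results.

**(K3)** (Mendes Lopes–Pardini [MP].) The bicanonical map has degree at most $2$. If it has degree $2$, then $K$ is ample and $S$ has a genus $3$ fibration over $\mathbb P^1$ whose multiple fibres are five double fibres. Exactly one fibre has reducible support, and that support has two components.

**(K4)** (Langer [L, Theorem 0.1].) If $(Y,\Delta)$ is a projective log canonical surface pair and a multiple of $K_Y+\Delta$ is effective, then $(K_Y+\Delta)^2\le3e_{\rm orb}(Y,\Delta)$.

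### The lattice

The lattice $N=\operatorname{Num}(S)$ is unimodular of signature $(1,2)$. The sublattice $K^\perp$ is even and negative definite of determinant $7$. Such a binary lattice is unique, and its gluing to $\mathbb ZK$ is unique up to sign. So there are coordinates on $N$ with
$$(a;b,c)^2=a^2-b^2-c^2,\qquad K=(3;1,1).$$
Let $\iota$ interchange $b$ and $c$. Call $Kx$ the *degree* of $x$ and $(Kx,x^2)$ its *type*. Put $\delta(x)=(Kx)^2-7x^2$. With $m=2a-3(b+c)$, we have
$$2\delta(x)=m^2+7(b-c)^2,\qquad 7a=3Kx-m. \tag{1}$$
In particular,
$$\delta(x)\ge0,\qquad\text{and}\qquad 3\mid\delta(x)\ \Rightarrow\ 9\mid\delta(x). \tag{2}$$
Solving (1) gives all classes of the following types.

| type | classes |
|---|---|
| $(0,-2)$ | $\pm(0;1,-1)$ |
| $(1,-1)$ | $\varepsilon_1=(0;-1,0)$, $\varepsilon_2=(0;0,-1)$, $\beta=(1;1,1)$ |
| $(2,-2)$ | $\varepsilon_1+\varepsilon_2$ |
| $(2,0)$ | $f=(1;1,0)$, $\iota f$ |

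Note that $f^\perp=\{(a;a,c)\}$, with quadratic form $-c^2$.

An isometry fixing $K$ permutes the basis $\varepsilon_1,\varepsilon_2,\beta$, so it is $1$ or $\iota$. Hence the subgroup $G_0$ acting trivially on $N$ has index at most $2$ in $G$. It contains all elements of odd order and preserves every irreducible curve of negative square.

There is at most one $(-2)$-curve, and every effective divisor of degree zero is a multiple of it. For a smooth irreducible curve $C$, adjunction and the index theorem give:

* $C^2\le-2,\,-1,\,0$ in genus $0,1,2$ respectively;
* $KC\ge2$ in genus at least $2$;
* $KC\ge4$ in genus at least $3$, unless $C$ has type $(3,1)$.

### Fixed loci

A *fixed curve* of an automorphism is an irreducible curve that it fixes pointwise. Fixed loci are smooth. Local linearization gives the following.

**(L)** A subgroup fixing a point acts faithfully on the tangent plane. It is abelian if it has odd order or preserves a tangent line. The pointwise stabilizer of an irreducible curve is cyclic, and is central in the stabilizer of the curve.

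Let $g\ne1$. Write $\lambda=e^{i\theta}$, $\mu=e^{i\theta'}$ for its cotangent eigenvalues at an isolated fixed point $P$, and $\lambda=e^{i\theta}$ for its conormal eigenvalue along a fixed curve $C$. The Lefschetz and signature formulas [AS] give
$$e(\operatorname{Fix}g)=\begin{cases}5&g\in G_0,\\3&g\notin G_0,\end{cases}\tag{3}$$
$$-\sum_P\cot\tfrac\theta2\cot\tfrac{\theta'}2+\sum_C\frac{C^2}{\sin^2(\theta/2)}=\begin{cases}-1&g\in G_0,\\1&g\notin G_0.\end{cases}\tag{4}$$
The holomorphic Lefschetz number of $g$ on $\mathcal O(nK)$ is
$$T_n(g)=\sum_P\frac{(\lambda\mu)^n}{(1-\lambda)(1-\mu)}+\sum_C\lambda^n\left(\frac{nKC+\chi(\mathcal O_C)}{1-\lambda}-\frac{\lambda C^2}{(1-\lambda)^2}\right).\tag{5}$$
Here $T_0=T_1=1$, and $T_2$ is the trace on $H^0(2K)$.

**Lemma 1.** *Let a finite abelian group $A$ act faithfully on a smooth projective surface $X$. If $m$ divides the size of every orbit, then $m\mid12\chi(\mathcal O_X)$.*

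*Proof.* Stratifying by stabilizers gives $m\mid e(X)$. The divisor of an invariant rational $2$-form is an integral combination of orbits $A\cdot C$ of irreducible curves. On the normalization of $C$, the pullback of $K_X$ has a rational section that is an eigenvector for the stabilizer of $C$. The translates of its divisor sum to an $A$-invariant zero-cycle of degree $K_X(A\cdot C)$. So $m\mid K_X^2$, and Noether's formula concludes the proof. ∎

## 3. Automorphisms of odd prime order

**Proposition 2.** *Let $g\in G$ have odd prime order $p$.*

1. *If $p\ge5$, all fixed curves of $g$ have genus at most $1$.*
2. *If $p=3$, each fixed curve is elliptic of type $(1,-1)$ or $(2,-2)$, or has genus $2$ and type $(2,0)$ or $(3,-1)$. At most one has genus $2$. If there are no fixed curves, then $g$ acts as a scalar at exactly four of its five fixed points.*

*Proof.* Let $k$ be the number of isolated fixed points and $r$ the number of rational fixed curves. Let $R^+$ be the sum of the other fixed curves, and put $\Gamma=\sum_{C\subset R^+}(p_a(C)-1)$. By (3),
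$$k+2r=5+2\Gamma.$$
Suppose that either $p\ge5$ and $\Gamma\ge1$, or $p=3$ and $\Gamma\ge2$. Steps 1–3 derive a contradiction.

*Step 1: a cover of the quotient.* Let $Y=S/\langle g\rangle$, with minimal resolution $\tilde Y$. Let $E\subset\tilde Y$ consist of the exceptional curves and the images of the rational fixed curves. If $E$ has $l$ irreducible components, then $b_2(\tilde Y)=l+3-r$.

Each of the $k+r$ connected components of $E$ has intersection determinant divisible by $p$. So the intersection form on $\mathbb F_p^l$ has a radical of dimension at least $k+r$.

Let the map $\mathbb F_p^l\to\operatorname{Num}(\tilde Y)/p$ have image $I$ and kernel of dimension $c$. The radical maps into $I^\perp$, which has dimension $3-r+c$ by unimodularity. Therefore $k+r-c\le3-r+c$, that is, $c\ge1+\Gamma$.

The Gysin sequence gives
$$h^1(\tilde Y\setminus E,\mathbb F_p)=h^1(\tilde Y,\mathbb F_p)+\dim\ker\big(\mathbb F_p^l\to H^2(\tilde Y,\mathbb Z)/p\big).$$
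This is at least $c$, because $h^1(\tilde Y,\mathbb F_p)=\dim\big(\operatorname{Tors}H^2(\tilde Y,\mathbb Z)\otimes\mathbb F_p\big)$.

Hence there is a connected normal Galois cover $Y'\to Y$ with group $A=\mathbb Z_p^{1+\Gamma}$, branched at most over the singular points and the images of the rational fixed curves. The local fundamental groups of the complement of this locus are cyclic, so all point stabilizers in $A$ have order at most $p$.

The same holds on the minimal resolution $X$ of $Y'$. A curve on $X$ fixed by a nontrivial element of $A$ is rational, since it is exceptional or étale over a rational branch curve.

Let $S'$ be the normalization of $S\times_YY'$. It is connected, because $S\to Y$ has prime degree and ramifies along $R^+\neq0$, over whose image $Y'\to Y$ is étale. By Abhyankar's lemma and purity, $S'\to S$ is an étale $A$-cover.

*Step 2: $X$ is birationally ruled.* Let $\Delta$ be $1-1/p$ times the sum of the images of the rational fixed curves. If $\kappa(X)\ge0$, then a multiple of $K_Y+\Delta$ is effective. The pullback of $K_Y+\Delta$ to $S$ is $K-(p-1)R^+$, so $(p-1)KR^+\le7$.

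Under our assumption, this forces $p=3$ and $R^+$ to be a single curve of type $(3,1)$. Then
$$(K_Y+\Delta)^2=-\tfrac13,\qquad e_{\rm orb}(Y,\Delta)=5-\tfrac23(k+2r)=-1,$$
contrary to (K4). So $X$ is birationally ruled over a curve $B$, say of genus $q$.

*Step 3: no value of $q$ is possible.* Lemma 1 gives $p^\Gamma\mid12(1-q)$, so $q\ne0$. Thus $A$ acts on $B$, and $B/A=\mathbb P^1$ since $q(\tilde Y)=0$. The action is faithful: a nontrivial element of the kernel would have a fixed curve dominating $B$.

If $q=1$, then $A$ contains an element that is not a translation. This forces $p=3$. Only three translations commute with such an element, so $|A|\le9$. But $|A|\ge27$.

If $q\ge2$, let $S'\to B'$ be the Stein factorization of $S'\to B$. It induces a fibration $S\to B'/A=\mathbb P^1$. The map $B'\to\mathbb P^1$ has $t>0$ branch points, all of index $p$. Since $S'\to S$ is étale, the fibre of $S$ over a branch point has the form $pF_0$.

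The pullback of $K_{B'}$ to $S'$ is numerically the pullback of $\nu F_0$, where $\nu=t(p-1)-2p$. Both $\nu$ and $KF_0$ are positive and even. Hence
$$K_{S'/B'}^2=|A|\,(7-2\nu KF_0)<0.$$
As $S'$ is minimal of general type, this contradicts Arakelov's theorem that $K_{S'/B'}$ is nef. This proves part 1, and shows that $\Gamma\le1$ when $p=3$.

*Step 4: the types for $p=3$.* All fixed curves now have square at most $0$. Let $s$ be the sum of their squares, and let $k_1$ be the number of isolated fixed points at which $g$ is scalar. Formula (4) reads $-k_1+(k-k_1)+4s=-3$, so
$$0\le k_1=4+\Gamma-r+2s.$$
Thus $s\ge-2$. If $r>0$, then $s=-2$ and $r=\Gamma=1$. This gives a $(-2)$-curve disjoint from a curve of type $(2,0)$, which is impossible because $f^\perp$ does not represent $-2$. So $r=0$.

The type $(4,-2)$ has $\delta=30$ and is excluded by (2). This leaves the four stated types. If there are no fixed curves, then $k_1=4$. ∎

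**Proposition 3.** *For $p$ an odd prime, $G$ has no subgroup $H\cong\mathbb Z_p^2$.*

*Proof.* By Lemma 1 and (L), such an $H$ has a finite number $t>0$ of fixed points. At each of them, $H$ is the full $p$-torsion subgroup of a diagonal torus.

Let $D$ be the sum of those fixed curves of nontrivial elements of $H$ that pass through an $H$-fixed point. Exactly two components of $D$ cross, transversally, at each $H$-fixed point, and components meet nowhere else. On a component $C$, the group $H$ induces a faithful action of $\mathbb Z_p$ with $C(D-C)>0$ fixed points.

*Suppose $p\ge5$.* By Proposition 2, each component is rational, with two fixed points. So $D$ contains a cycle $D_0$ of $n\ge2$ smooth rational curves. By (K4),
$$7\le7+KD_0=(K+D_0)^2\le3e(S\setminus D_0)=3(5-n).$$
Hence $n=2$. A nontrivial element fixing one component pointwise then acts on the other with the same tangent eigenvalue at both fixed points. On $\mathbb P^1$ these eigenvalues are mutually inverse, a contradiction.

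*Suppose $p=3$.* Let $D$ have $n_1$ elliptic components and $n_2$ components of genus $2$. By Riemann–Hurwitz they carry $3$ and $4$ fixed points respectively, so $2t=3n_1+4n_2$. Also $t\equiv e(S)\equiv2\pmod3$. Thus $n_1$ is even and $n_2\equiv1\pmod3$.

Since $H$ has four subgroups of order $3$, we have $n_2\le4$. The elliptic components have distinct classes among $\varepsilon_1,\varepsilon_2,\beta,\varepsilon_1+\varepsilon_2$. As $\varepsilon_1(\varepsilon_1+\varepsilon_2)<0$, we have $n_1\le3$. Since $D$ is reducible,
$$(n_1,n_2)\in\{(2,1),(0,4),(2,4)\}.$$

Put $Z=2K-D$. Then $ZC=0$ for components of types $(1,-1)$ and $(2,0)$, and $ZC=3$ for those of types $(2,-2)$ and $(3,-1)$. Let $j$ count the components of the last two types. At most one has type $(2,-2)$. We find $KZ=14-n_1-2n_2-j$ and $Z^2=2KZ-3j$:

| $(n_1,n_2)$ | range of $j$ | $KZ$ | $Z^2$ |
|---|---|---|---|
| $(2,1)$ | $j\le2$ | $10-j$ | $20-5j$ |
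| $(0,4)$ | $j\le4$ | $6-j$ | $12-5j$ |
| $(2,4)$ | $j\le5$ | $4-j$ | $8-5j$ |

In the first row $\delta(Z)=j^2+15j-40<0$, contrary to (2).

In the other rows $-Z^2$ is not a square modulo $5$, so $Z$ is orthogonal to no class of type $(2,0)$. All four genus $2$ components therefore have type $(3,-1)$, and $j\ge4$. The three remaining cases give $\delta(Z)=60,84,120$, each contrary to (2). ∎

## 4. Involutions

Let $\sigma$ be an involution with fixed divisor $R$, and put $d=KR$. By (K1), $G$ preserves $R$. Formulas (3)–(5) show that:

* $R^2=-1$ if $\sigma\in G_0$, and $R^2=1$ otherwise;
* $\sigma$ has $d+4$ isolated fixed points;
* $T_2(\sigma)=d+1$.

In particular $d\in\{1,3,5,7\}$.

**Lemma 4.** *Suppose $\sigma\in G_0$. Up to $\iota$, the class of $R$ is one of*
$$\beta,\quad u=(1;1,-1),\quad w=(1;-1,-1),\quad v=(3;3,1),\quad z=(3;3,-1),$$
*of degrees $1,3,5,5,7$. If $d\le5$, every splitting of $R$ into two nonempty unions of components appears, up to $\iota$, in the following table.*

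| $R$ | splitting | types |
|---|---|---|
| $u$ | $(0;0,-1)+(1;1,0)$ | $(1,-1),(2,0)$ |
| $u$ | $(0;1,-1)+(1;0,0)$ | $(0,-2),(3,1)$ |
| $w$ | $(0;-1,-1)+(1;0,0)$ | $(2,-2),(3,1)$ |
| $w$ | $(0;-1,0)+(1;0,-1)$ | $(1,-1),(4,0)$ |
| $v$ | $(1;1,0)+(2;2,1)$ | $(2,0),(3,-1)$ |
| $v$ | $(1;1,1)+(2;2,0)$ | $(1,-1),(4,0)$ |
| $v$ | $(1;2,0)+(2;1,1)$ | $(1,-3),(4,2)$ |
| $v$ | $(0;1,-1)+(3;2,2)$ | $(0,-2),(5,1)$ |

*Proof.* Represent $x\in N$ by a divisor avoiding the isolated fixed points. Its pushforward to the minimal resolution of $S/\sigma$ has square $2x^2$ and canonical degree $(K-R)x$. So $(K-R)x$ is even for all $x$, and all coordinates of $R$ are odd. Solving (1) with odd coordinates and square $-1$ gives the five classes.

If $R=A+A'$ is a splitting with $KA\le KA'$, then $x=A'-A$ also has odd coordinates and square $-1$, and $1\le Kx\le d$. So $x$ is in the same list up to $\iota$, and $A=(R-x)/2$. This yields the table, together with cases where $A$ has type $(0,-4)$. No effective divisor has that type. ∎

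We will use two consequences. A disjoint union of smooth curves with total class $\beta$ is a single elliptic curve. If $R$ has class $w$ and is reducible, it has an elliptic component of class $\varepsilon_1$, $\varepsilon_2$ or $\varepsilon_1+\varepsilon_2$.

**Lemma 5.** *If $d=7$, then $G=G_0$ and $G$ is abelian.*

*Proof.* The type $(7,1)$ violates (2), so $\sigma\in G_0$. Since $G$ preserves $R$ and $\iota z\ne z$, we have $G=G_0$.

As $T_2(\sigma)=8$, the bicanonical map is not birational, and (K3) applies. Up to $\iota$, the fibre class is $2f$. The components $A,B$ of the reducible fibre lie in $f^\perp$. So $A^2=-a^2$, $B^2=-b^2$ and $AB=ab$, with positive integers $a,b$. Both components have degree at most $3$, so adjunction gives $a,b\le2$.

Suppose $a=2$. Then $A$ is smooth rational of degree $2$. The fibre is either $A+2B$ with $B$ of type $(1,-1)$, or $A+B$ with $B$ of type $(2,-4)$. In both cases it is not a double fibre, and its support has Euler number at least $0$. Each double fibre has support of Euler number at least $-2$. The Euler number formula for the fibration then gives
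$$5=e(S)\ge-8+5\cdot2+4=6,$$
which is absurd.

By symmetry $a=b=1$. Hence $G$ fixes the point $A\cap B$ and the tangent line of $A$ there. It is abelian by (L). ∎

## 5. Groups containing $\mathbb Z_2^2$

**Proposition 6.** *In cases (b) and (c) of (K2), $G=V$.*

*Proof.* Write $V=\{1,\sigma_1,\sigma_2,\sigma_3\}$. Since $R_i^2=-1$, we have $V\subset G_0$. The $V$-fixed points are exactly the points of the transversal intersections $R_i\cap R_j$.

Let $\{i,j,k\}=\{1,2,3\}$, and let $C$ be a component of $R_i$ meeting $R_j+R_k$. Then $V$ induces an involution of $C$. Its quotient $\bar C$ lies in the smooth locus of $S/V$, and
$$C(R_j+R_k)=2p_a(C)+2-4p_a(\bar C).\tag{6}$$

Suppose $\bar g\in G/V$ has prime order $\ell$. It acts nontrivially on $S/V$, so it cannot fix two crossing curves $\bar C,\bar C'$ pointwise.

If $\ell=2$, then by (K1) a lift $g$ has order $4$, say $g^2=\sigma_i$. For a $g$-invariant component $C$ as above, we have two facts.

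* **(A)** If $C\subset R_i$ contains a point fixed by $V$ and $g$, then $\bar g$ is trivial on $\bar C$. Indeed, $g$ acts on the tangent line of $C$ there by $\pm1$, so $g$ or $g\sigma_j$ fixes $C$ pointwise.
* **(B)** If $C\not\subset R_i$, then $\bar g$ is nontrivial on $\bar C$, and its fixed points on $\bar C$ are images of $V$-fixed points. Indeed, $g|_C$ has order $4$, and $gx\in\{x,\sigma_ix\}$ implies $\sigma_ix=x$.

*Case (b).* By Lemma 4 and the intersection numbers, we may take $R_1,R_2,R_3$ to have classes $v,w,\iota u$. There is no $(-2)$-curve. We first find the components.

We have $R_2+R_3=(2;-2,0)$. By (6), $R_1$ is reducible and has no component of class $(1;1,0)$ or $(1;2,0)$. So $R_1=B+C$, with $B$ and $C$ irreducible of classes $\beta$ and $(2;2,0)$. Similarly, $R_1+R_2=(4;2,0)$, and (6) excludes a component of $R_3$ of class $(1;0,1)$. So $R_3$ is irreducible.

Finally, $R_1+R_3=(4;2,2)$, and (6) excludes components of $R_2$ of class $\varepsilon_1$ or $\varepsilon_2$. A component of class $\varepsilon_1+\varepsilon_2$ would map to a $(-2)$-curve in the smooth locus of $S/V$. The minimal resolution of $S/V$ would then be a rational surface of Picard number $9$ with seven disjoint $(-2)$-curves. No such surface exists [DMP, Theorem 3.3]. So $R_2$ is irreducible.

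The four curves are $G$-invariant, and
$$BR_2=3,\qquad BR_3=1,\qquad CR_2=CR_3=4,\qquad R_2R_3=1.$$
By (6), their images are rational.

If $\bar g$ were trivial on $\bar R_3$, it would fix four points of $\bar C$ and be trivial there too. So $\bar g$ is nontrivial on $\bar R_3$, and its two fixed points there are $\bar B\cap\bar R_3$ and $\bar R_2\cap\bar R_3$. It permutes the four points of $\bar C\cap\bar R_3$ freely, so $\ell=2$.

By (A), $g^2\neq\sigma_3$, and $\bar g$ is trivial on one of $\bar B$ and $\bar R_2$. These rational curves meet in three points, so $\bar g$ is trivial on both. This is a contradiction.

*Case (c).* Here $R_3$ is an elliptic curve of class $\beta$, and $R_1$ has class $w$. Each of them contains four $V$-fixed points.

If $R_1$ were reducible, it would have an elliptic component $E$ with $ER_3\in\{1,2\}$. By (6), $E$ would contain all four $V$-fixed points of $R_1$, giving $ER_3=3$. So $R_1$ is irreducible. By (6), $\bar R_1$ is elliptic and $\bar R_3$ is rational.

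By (6) and Lemma 4, the two $V$-fixed points of $R_2$ lie on a single component $C$, of genus $2$, and $\bar C$ is elliptic. The group $G$ fixes both points, which are $R_1\cap R_2$ and $R_2\cap R_3$.

Suppose $\ell=2$. An involution of an elliptic curve with a fixed point has four fixed points. So (B), applied to $C$, forces $g^2=\sigma_2$. Applied to $R_1$, it shows that $\bar g$ fixes all three points of $\bar R_1\cap\bar R_3$. Then $\bar g$ is trivial on $\bar R_3$, contrary to (B).

Suppose $\ell$ is odd, and choose a lift $g$ of order $\ell$. Let $m$ be the number of $V$-fixed points in $F=\operatorname{Fix}g$. By (3), the set $F$ and the three sets $F^{\sigma_i}=\operatorname{Fix}(g\sigma_i)$ have Euler number $5$. The group $V$ acts freely on $F\setminus\bigcup F^{\sigma_i}$, which has Euler number $2m-10$. Hence $m$ is odd.

So $g$ fixes one of the three points of $R_1\cap R_3$, and therefore all three. Now $\bar g$ has odd order and fixes four points on each of $\bar R_1$ and $\bar R_3$. It is trivial on both, a contradiction. ∎

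## 6. Groups not containing $\mathbb Z_2^2$

**Proposition 7.** *If $G$ does not contain $\mathbb Z_2^2$, then $G$ is cyclic.*

*Proof.* By Proposition 3, all abelian subgroups of $G$ are cyclic. Suppose $G$ is not abelian, and let $H$ be a minimal non-abelian subgroup.

By Miller–Moreno [MM], $H$ has prime power order, or is the semidirect product of a normal elementary abelian $p$-group and a cyclic $\ell$-group, with $\ell\ne p$. A $p$-group without $\mathbb Z_p^2$ is cyclic or generalized quaternion. So either $H=Q_8$, or $H=\langle g\rangle\rtimes\langle h\rangle$. In the second case $g$ has odd prime order $p$, and $h$ is an $\ell$-element acting on $\langle g\rangle$ with order $\ell$.

**Step 1: $H$ does not have odd order.** Suppose it does, so that $p\ge7$. A fixed curve of $g$ has negative square by Proposition 2, hence is $h$-invariant, contrary to (L). So $g$ has five isolated fixed points. By (L), $h$ fixes none of them. Hence $\ell=5$, $p\equiv1\pmod5$, and $h$ permutes them cyclically.

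Let $\zeta=e^{2\pi i/p}$, and let $U\subset\mathbb F_p^*$ be the subgroup of order $5$. For some $a,b\in\mathbb F_p^*$, the eigenvalues at the five points are $(\zeta^{as},\zeta^{bs})$, $s\in U$. The identity $T_0-T_1=0$ becomes
$$\sum_{s\in U}\Big(\cot\frac{\pi as}p+\cot\frac{\pi bs}p\Big)=0.$$
The numbers $\cot(\pi j/p)$, $1\le j\le(p-1)/2$, are linearly independent over $\mathbb Q$ [Ch]. Since $-1\notin U$, we get $b=-ta$ for some $t\in U$. Put $x=t+t^{-1}$. Reducing
$$T_2-2T_1+T_0=\sum_P\frac{(1-\lambda\mu)^2}{(1-\lambda)(1-\mu)}$$
modulo $1-\zeta$ gives, in $\mathbb F_p$,
$$7=5\,\frac{(a+b)^2}{ab}=5(2-x).$$
If $t=1$, then $p=7$, contrary to $p\equiv1\pmod5$. Otherwise $x^2+x-1=0$. But $5x=3$ gives $25(x^2+x-1)=-1$, a contradiction.

So every subgroup of odd order is abelian. By (K1), $G$ has a unique involution $\sigma$. It lies in $G_0$, since otherwise $G=\langle\sigma\rangle\times G_0$ with $|G_0|$ odd, and $G$ would be abelian. We use the notation $R,d$ of §4.

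**Step 2: the divisor $R$.** The group $G$ preserves no smooth elliptic curve of square $-1$. Indeed, the conormal bundle of such a curve has degree one, so it determines a $G$-fixed point on the curve, and (L) would make $G$ abelian. With Lemma 5, this gives $d\in\{3,5\}$. Moreover:

* **(C)** If $G\ne G_0$, then $R$ has class $w$, the only remaining $\iota$-invariant class.
* **(D)** $G_0$ preserves each component of $R$.

For (D), suppose two components have the same class $x$. Then $x^2=0$, and both $x$ and $2x$ occur in the table of Lemma 4. The rest of $R$ then has class $\beta$, so it is a $G$-invariant elliptic curve of square $-1$. This was just excluded.

**Step 3: elements of order four.** Let $y$ have order $4$ and no fixed curves. Let $N_1,N_2,N_3$ count its fixed points with eigenvalues $\pm(i,i)$, $(i,-i)$ and $(\pm i,-1)$ respectively. The last kind are its fixed points on $R$, so Riemann–Hurwitz gives $N_3\equiv d-1\pmod4$. If $N_3=0$, then $\operatorname{Im}T_0=0$ forces $N_1$ to be even.

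If $y\notin G_0$, then (3) and (4) give $N_1+N_2+N_3=3$ and $N_2=N_1+1$. By (C), $d=5$. So $N_3=0$ and $N_1=1$, which is impossible.

If $y\in G_0$, then $N_1+N_2+N_3=5$ and $N_1=N_2+1$. Thus every element $y$ of order $4$ without fixed curves satisfies
$$y\in G_0,\qquad (N_1,N_2,N_3)=\begin{cases}(2,1,2)&d=3,\\(1,0,4)&d=5.\end{cases}\tag{7}$$

**Step 4: $H\ne Q_8$.** Let $y_1,y_2,y_3$ generate the three cyclic subgroups of order $4$ of $Q_8$. Suppose $y_1$ has a fixed curve, necessarily a component of $R$. By (L) and (D), $y_2,y_3\notin G_0$, and hence $y_1\in G_0$. By (7), $y_2$ has a fixed curve. By (D), $y_1$ preserves it, contrary to (L). So no $y_j$ has a fixed curve.

Since $e(S)$ is odd, $Q_8$ has a fixed point, and each $y_j$ has eigenvalues $(i,-i)$ there. By (7), $d=3$ and each $y_j$ fixes two points of $R$. These six points are distinct by (L). Riemann–Hurwitz for $Q_8/\langle\sigma\rangle$ acting on $R$ gives $d-1\equiv6\pmod8$, a contradiction.

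**Step 5: the remaining case.** Now $hgh^{-1}=g^{-1}$, and $h$ is a $2$-element of order at least $4$, since $\sigma$ is central.

By (L), $h$ preserves no fixed curve of $g$. So these curves have genus at most $1$, by Proposition 2. Again by (L), $h$ has no fixed point on $R^g=R\cap\operatorname{Fix}g$. Hence $e(R^g)$ is even and non-negative.

Let $k_0$ be the number of isolated fixed points of $\sigma$ that are fixed by $g$. Applying (3) to $g\sigma$ gives $k_0+e(R^g)=5$. So $k_0\in\{1,3,5\}$, and $d+4-k_0$ is a positive multiple of $2p$ that is at most $8$. Therefore
$$p=3,\qquad (d,k_0,e(R^g))=(3,1,4)\ \text{or}\ (5,3,2).\tag{8}$$

*The element $g$ has no fixed curves.* Suppose it has. They have negative square and $h$ moves them, so $h\notin G_0$. By Proposition 2, there are fixed elliptic curves $E_1,E_2$ of classes $\varepsilon_1,\varepsilon_2$. By (C), $RE_i=-1$. Hence $R=E_1+E_2+C$, with $C$ of class $(1;0,0)$.

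The element $g\sigma$ has order $6$ and fixes $E_1$ and $E_2$ pointwise. Since $p_g=q=0$, the residue map $H^0(K+E_1)\to H^0(K_{E_1})$ is an isomorphism. A generator of $H^0(K+E_1)$ is therefore a $g\sigma$-invariant $2$-form. Invariance forces it to vanish to order at least $5$ along $E_2$, and at least $1$ along $C$. So
$$K+E_1-5E_2-C=(2;0,6)$$
is effective. It has degree zero and is not a multiple of $(0;1,-1)$, a contradiction.

*The curve $R$ is irreducible and $d=5$.* Since $k_0$ is odd, $g$ and $h$ have a common fixed point $P\notin R$. There $g$ is conjugate to its inverse, so it is not scalar. By Proposition 2, $g$ is scalar at every point of $R^g$.

Let $C$ be a component of $R$. It is $g$-invariant by (D); let $t_C$ be the number of $g$-fixed points on it. Its normal and tangent bundles have the same weights at these points, so their difference descends to $C/\langle g\rangle$. Thus
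$$C^2\equiv e(C)\equiv t_C\pmod3.$$
Summing gives $e(R^g)\equiv-1\pmod3$. By (8), $d=5$ and $R^g$ consists of two points.

A cyclic cover of compact curves cannot have exactly one branch point, so both points lie on one component. Any other component would have $C^2\equiv KC\equiv0\pmod3$, and no such type occurs in the table of Lemma 4. Hence $R$ is irreducible, of genus $3$.

*The contradiction.* Let $y\in\langle h\rangle$ have order $4$. Suppose $y$ has no fixed curve, so that $N_2=0$ and $N_3=4$ by (7).

If $h$ has order $4$, then $y$ interchanges the eigenlines of $g$ at $P$. So it has eigenvalues $(i,-i)$ there, contrary to $N_2=0$. If $h$ has larger order, then $y\in\langle h^2\rangle$ commutes with $g$ and fixes both points of $R^g$. Then $g$ permutes the four $y$-fixed points of $R$ and fixes exactly two, which is impossible for an element of order $3$.

So $y$ fixes $R$ pointwise. After inverting $y$ if necessary, its conormal eigenvalue is $i$. Its isolated fixed points have $\lambda\mu=\pm1$, so they contribute equally to $T_0$ and $T_2$. By (5),
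$$T_2(y)-T_0(y)=\left(-\tfrac72-4i\right)-\left(-\tfrac32-i\right)=-2-3i.$$
On the other hand, $T_2(\sigma)=6$, so the $(-1)$-eigenspace of $\sigma=y^2$ on $H^0(2K)$ has dimension one. This gives $|\operatorname{Im}T_2(y)|=1$, a contradiction. ∎

## 7. The order in the cyclic case

**Proposition 8.** *If $G$ is cyclic of order $n$, then $\varphi(n)\le44$.*

*Proof.* Suppose first that $G$ does not act faithfully on $\mathbb P(H^0(2K))$. By (K3), the kernel is generated by an involution. Its trace on $H^0(2K)$ is $\pm8$, so $d=7$. By Lemma 5, $G=G_0$, so $G$ preserves the fibration of (K3).

The image of $G$ in $\operatorname{Aut}(\mathbb P^1)$ preserves a set of five points, so it has order at most $5$. The kernel is a cyclic group acting faithfully on a curve of genus $3$, so it has order at most $14$ by Wiman's bound. Thus $n$ is even and at most $70$, and $\varphi(n)\le35$.

Now suppose that the projective action is faithful and that $\varphi(n)>44$. Let $D_0,\dots,D_7$ be the divisors of an eigenbasis of $H^0(2K)$. Let $D$ be the union of their supports, and put $U=S\setminus D$.

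A non-scalar diagonal matrix fixes no projective point with all coordinates nonzero, so $G$ acts freely on $U$. The $(-2)$-curve, if present, contains a $G$-fixed point and has degree zero, so it lies in $D$. Therefore $U$ is a smooth affine surface of logarithmic Kodaira dimension $2$. Such a surface has positive Euler number [MT]; see also [GP].

Fix a faithful character $\psi$ of $G$. Let $e_\psi$ denote its multiplicity in the compactly supported equivariant Euler characteristic. Then $e_\psi(U)=e(U)/n>0$. Also $e_\psi(S)=0$, because $G$ acts on $H^*(S,\mathbb C)$ through a group of order at most $2$. So $e_\psi(D)\ne0$.

By inclusion–exclusion, $\psi$ occurs in the cohomology of some intersection $D_I=\bigcap_{i\in I}\operatorname{Supp}D_i$ with $I\neq\emptyset$. Fix $i\in I$.

The character $\psi$ does not occur in $H^1(D_I)$. Indeed, that representation is defined over $\mathbb Q$, and
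$$b_1(D_I)\le2h^1(\mathcal O_{D_i})=2h^0(3K)=44<\varphi(n).$$

The spaces $H^0(D_I)$ and $H^2(D_I)$ are permutation representations, so $\psi$ occurs in them only if some orbit of connected or irreducible components has size $n>44$. But $D_I$ contains at most $15$ curves, since $KD_i=14$. An isolated point $x$ of $D_I$ lies on a component $C$ of $D_i$ that is not contained in some $D_j$, $j\in I$. The orbit of $x$ lies in $(G\cdot C)\cap D_j$, which has at most $2KD_i=28$ points. So $\psi$ does not occur at all, a contradiction. ∎

**Proof of the Theorem.** If $G$ contains $\mathbb Z_2^2$, apply (K1), (K2) and Proposition 6. Otherwise apply Propositions 7 and 8. The largest $n$ with $\varphi(n)\le44$ is $150$. ∎
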